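\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Cubature for barrier and lookback options]
{Cubature on Wiener space: barrier and lookback options at full order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
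A cubature formula of degree $m$ on Wiener space prices smooth European payoffs
with order $(m-1)/2$. Bayer and Friz proved convergence, without a rate, for
path-dependent payoffs, and suggested that the benefits of cubature might
survive mild path dependence. We answer this question for barrier and lookback
options.

For every $m$ we construct one cubature formula of finite energy, independent
of the equation, the payoff and the mesh, which prices lookback options with
the full order $(m-1)/2$ and barrier options with every smaller order. The
dimension is arbitrary, and the diffusion need only be non-degenerate across
the barrier. Infinite support is necessary: with two or more driving Brownian
motions, no fixed formula with finitely many paths has order better than $1/2$
for lookback options on uniform meshes, whatever its degree.
\end{abstract}

\maketitle

\section{Introduction}

Cubature on Wiener space (Kusuoka~\cite{Kus}, Lyons and Victoir~\cite{LV}, see
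also Ninomiya and Victoir~\cite{NV}) replaces the Brownian motion in a
stochastic differential equation, step by step, by independent copies of a
random path of bounded variation. If the expected iterated integrals agree up
to degree $m$, then $n$ steps compute $E[f(X_1)]$, for smooth $f$, with error
$O(n^{-(m-1)/2})$. The order is arbitrary, and the same random path serves for
all equations and all payoffs.

Bayer and Friz~\cite{BF} showed, by a Donsker theorem in rough path topology,
that the method also converges for path-dependent payoffs. Their theorem gives
no rate, but they remark that cubature may keep its advantages when the path
dependence is mild. The natural test cases are barrier and lookback options,
which depend on the path through a maximum $\max_t\varphi(X_t)$.

Maxima are notoriously hard to discretize. The Euler scheme has order $1/2$
for them (Asmussen, Glynn and Pitman~\cite{AGP}, Gobet~\cite{Gob00}). The known
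remedies use the barrier: one shifts it~\cite{BGK,GM}, approximates it by a
half-space~\cite{Gob01}, or shortens the steps near it (Gyurk\'o and
Lyons~\cite{GL}, Hoel and Ragunathan~\cite{HR}). A cubature formula can do none
of this. It is drawn without knowing where the barrier is, or which direction
of the noise points towards it.

For formulas with finitely many paths, the original setting of~\cite{LV}, we
show that this is fatal. With at least two driving Brownian motions, every such
formula has order at most $1/2$ for lookback options on some basket of those
Brownian motions (Theorem~\ref{thm:finite}). In the wider setting of random
paths of finite energy, which is the one of~\cite{BF}, the answer is the
opposite. One formula of degree $m$ reproduces the maxima of all
non-characteristic $C^2$ functions of all solutions with order $(m-1)/2$
(Theorem~\ref{thm:main}). This holds on any mesh and in every $L^p$, with no
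H\"ormander or commutativity condition. On a mesh of $n$ equal steps the formula
may be truncated to polygons with a power of $\log n$ segments per step.

The construction rests on the fact that very few times are candidates for a
maximum. At a maximum of $\varphi(X)$, the driving Brownian motion must stay
locally almost on one side of a hyperplane. The hyperplane depends on $\varphi$
and on the equation, but the existence of such a hyperplane is a property of
the Brownian path alone. Only a power of $j$ among the $2^j$ dyadic intervals of
generation $j$ have this property. We keep bisecting those, and on all other
intervals we replace the Brownian path by a short polygon with the same
iterated integrals. The result has finite length.

The closest earlier result known to us is due to Calvin, Hefter and
Herzwurm~\cite{CHH}, who approximate the minimum of a scalar Brownian motion at
any polynomial rate by adaptive bisection; see~\cite{GMU} for scalar L\'evy
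processes. The scarcity of half-plane points of Brownian motion goes back to
Evans~\cite{Eva}. Replacing a rough path by a short path with the same signature
is a standard device of rough path theory, see Friz and Victoir~\cite{FV}. The
lower bound uses exponential tilting and overshoots, as in Siegmund's corrected
diffusion approximation~\cite{Sie}.

\section{Cubature on Wiener space and the skeleton of a Brownian path}
\label{sec:skeleton}

Let $B$ be a standard Brownian motion in $\R^d$, and put $B^0_t=t$ and
$\bar B=(B^0,B)$. We consider
\begin{equation}\label{eq:sde}
 dX_t=V_0(X_t)\,dt+\sum_{i=1}^dV_i(X_t)\circ dB^i_t,\qquad X_0=x_0\in\R^N,
\end{equation}
where the vector fields are smooth and bounded, with bounded derivatives of all
orders. We write $V=(V_1,\dots,V_d)$ and
$V\varphi=(V_1\varphi,\dots,V_d\varphi)$. The norm of $L^p$, $1\le p<\infty$, is
$\norm{\cdot}_p$, and $C,c$ are positive constants which may change from line
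to line.

Fix $m\ge2$. The weight $\abs w$ of a word $w$ in the letters $0,\dots,d$ is its
length, with the letter $0$ counted twice. The signature $S_m(\gamma)_{s,t}$ of
a path in $\R^{1+d}$ is the collection of its iterated integrals over $[s,t]$ of
weight at most $m$, taken in the Stratonovich sense for $\bar B$. It lies in a
nilpotent Lie group $G$, on which we use the homogeneous norm
$\norm g=\max_{1\le\abs w\le m}\abs{g_w}^{1/\abs w}$. A \emph{cubature formula of
degree $m$} is a random continuous path $W\colon[0,1]\to\R^{1+d}$ of bounded
variation, with $W_0=0$ and
\[
 E[S_m(W)_{0,1}]=E[S_m(\bar B)_{0,1}].
\]
It is \emph{finite} if it takes finitely many values. As in the constructions
from Lie polynomials in~\cite{LV}, the time component $W^0$ is an arbitrary
path. (In~\cite{BF} it is deterministic. The difference disappears if $V_0=0$.)

Let $\D=\{0=t_0<\dots<t_n=1\}$ be a mesh, $h_k=t_k-t_{k-1}$ and
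$\abs\D=\max_kh_k$. On the $k$-th step we run an independent copy of $W$, with
time component multiplied by $h_k$ and spatial components multiplied by
$\sqrt{h_k}$. Concatenation gives a path $W^\D$, and $X^\D$ denotes the solution of
\[
 dX^\D_t=\sum_{i=0}^dV_i(X^\D_t)\,dW^{\D,i}_t,\qquad X^\D_0=x_0.
\]

We now construct our formula. There are $K$ and $L\ge1$ such that every $g\in G$
is the signature of a polygon with $K$ segments, whose spatial part has length
at most $L\norm g$ and whose time component has variation at most $L\norm g^2$.
Indeed, by Chow's theorem in the form of~\cite[Lemma 1.40]{FS}, the signatures of
polygons with a bounded number of bounded segments cover a neighborhood of the
identity in the free nilpotent group, hence in its quotient $G$. The claim
follows by dilation. We choose the polygon as a Borel function of $g$.

For a dyadic interval $I=[s,t]\subset[0,1]$, let $\gamma_I$ be the polygon with
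signature $S_m(\bar B)_{s,t}$, parametrized by $I$. It runs from $\bar B_s$ to
$\bar B_t$. Put
\[
 \rho_I=L\norm{S_m(\bar B)_{s,t}}+\max_{u\in I}\abs{B_u-B_s}\ \ge\ \abs I^{1/2}.
\]
The law of $\rho_I/\abs I^{1/2}$ does not depend on $I$. It has Gaussian tails,
since an iterated integral of weight $k$ lies in the Wiener chaoses of order at
most $k$.

We define families $\A_j$ of dyadic intervals of length $2^{-j}$, starting with
$\A_0=\{[0,1]\}$. Let $T_j$ be the set of endpoints of the intervals in
$\A_0,\dots,\A_j$. An interval $I=[s,t]\in\A_j$ is \emph{hidden} if for every
unit vector $\theta\in\R^d$ there is $u\in T_j$ with
\begin{equation}\label{eq:hidden}
 \theta\cdot(B_u-B_s)\ \ge\ 2\rho_I+\frac{\abs{u-s}^{1/2}}{j+1}.
\end{equation}
The family $\A_{j+1}$ consists of the halves of those intervals in $\A_j$ which
are not hidden. The last term in~\eqref{eq:hidden} will absorb the nonlinearity
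of the equation and the curvature of the barrier.

The hidden intervals of generations $j<J$, together with $\A_J$, form a
partition $\cP_J$ of $[0,1]$ with endpoints $T_J$. We call it the
\emph{skeleton} of depth $J$. Let $W^J$ be the concatenation of the polygons
$\gamma_I$, $I\in\cP_J$.

\begin{proposition}\label{prop:size}
For every $p$ we have $\norm{\#\A_j}_p\le C(j+1)^{2d+1}$. The random variable
\[
 \Lambda=\sum_{j\ge0}\sum_{I\in\A_j}(\rho_I+\rho_I^2)
\]
has moments of all orders, and $W^J$ converges almost surely in $1$-variation
to a path $W^\infty$. Each $W^J$, $0\le J\le\infty$, is a cubature formula of
degree $m$ and of length at most $\Lambda$.
\end{proposition}

The proof is given in Section~\ref{sec:step}. Our results do not depend on the
parametrization within a step. Run at constant speed, $W^\infty$ has
Cameron--Martin norm at most $\Lambda$, so it satisfies the finite energy
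condition~\cite[Assumption 3.1]{BF}.

\section{The main results}

Let $\cC$ be the set of $\varphi\in C^2(\R^N)$ with $\abs{\nabla\varphi}\le1$ and
$\abs{\nabla^2\varphi}\le1$. We couple $X$ and $X^\D$ by building the $k$-th copy
of $W^J$ from the rescaled increments of $B$ on $[t_{k-1},t_k]$.

\begin{theorem}\label{thm:main}
Let $m\ge2$, $0\le J\le\infty$ and $\kappa>0$, and let $X^\D$ be driven by the
formula $W^J$ along an arbitrary mesh. There is a random variable $\cE$ with
\[
 \norm\cE_p\le C\bigl(\abs\D^{(m-1)/2}+2^{-J/3}\bigr)\qquad\text{for every }p,
\]
such that almost surely, for all $k$, we have $\abs{X_{t_k}-X^\D_{t_k}}\le\cE$ and
\begin{equation}\label{eq:main}
 \Bigl|\max_{t\in[t_{k-1},t_k]}\varphi(X_t)
      -\max_{t\in[t_{k-1},t_k]}\varphi(X^\D_t)\Bigr|\le\cE
\end{equation}
simultaneously for all $\varphi\in\cC$ with
$\abs{V\varphi(X_{t_{k-1}})}\ge\kappa$. The constant $C$ depends only on $m$, $p$,
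$\kappa$ and the vector fields.
\end{theorem}

In the two corollaries we take $J=\infty$, or any
$J\ge\frac32(m-1)\log_2(1/\abs\D)$. On the uniform mesh $\D_n$ with $n\ge2$
steps, the smallest such $J$ gives a driving path with $O(n(\log n)^{2d+2})$
segments, in every $L^p$.

\begin{corollary}[Lookback options]\label{cor:lookback}
Let $\varphi_1,\dots,\varphi_l\in\cC$ satisfy $\abs{V\varphi_i}\ge\kappa$. Let
$F(X)$ be a function of the values $X_{t_k}$ and the running maxima
$\max_{t\le t_k}\varphi_i(X_t)$ which is $1$-Lipschitz for the maximum norm. Then
\[
 \norm{F(X)-F(X^\D)}_p\le C\abs\D^{(m-1)/2}.
\]
If~\eqref{eq:sde} is uniformly elliptic, the same bound holds for the Hausdorff
distance between the convex hulls of the two paths.
\end{corollary}

\begin{proof}
Take maxima over steps in~\eqref{eq:main}. For the last assertion use
$\varphi(x)=\theta\cdot x$, $\abs\theta=1$, and recall that the Hausdorff distance
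of convex bodies is the uniform distance of their support functions.
\end{proof}

For barrier options, non-degeneracy is needed only near the barrier, which may
have corners.

\begin{assumption}\label{ass:barrier}
The domain is $O=\{g<0\}$, where $g=\sup_{\varphi\in\mathcal F}\varphi$ for a
non-empty family $\mathcal F\subset\cC$. Moreover $g(x_0)\le-\kappa$, and
$\abs{V\varphi(x)}\ge\kappa$ whenever $\varphi\in\mathcal F$ and
$\abs{\varphi(x)}\le\kappa$.
\end{assumption}

\begin{example}
A bounded domain containing $x_0$ with non-characteristic $C^2$ boundary
satisfies the assumption for some $\kappa$, and so does a finite intersection of
such domains. For a uniformly elliptic equation, all proper open convex sets
containing a fixed ball around $x_0$ satisfy it with a common $\kappa$: take the
supporting affine functions. Moving barriers and Asian features are included by
adding time and time integrals to the state.
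\end{example}

\begin{corollary}[Barrier options]\label{cor:barrier}
Let Assumption~\ref{ass:barrier} hold, let $\tau$ and $\tau^\D$ be the exit times
of $X$ and $X^\D$ from $O$, and let $f$ be bounded and Lipschitz. For every
$r<(m-1)/2$ and every $t\in\D$,
\[
 E\bigl|f(X_t)\mathbf 1_{\{\tau>t\}}-f(X^\D_t)\mathbf 1_{\{\tau^\D>t\}}\bigr|
 \le C\abs\D^{\,r}.
\]
The constant depends on $O$ only through $\kappa$, and not on $t$ or $\D$.
\end{corollary}

The formula $W^\infty$ is not finite. Our second theorem shows that this cannot
be avoided, even for the equation $X=B$.

\begin{theorem}\label{thm:finite}
Let $d\ge2$, and let $W$ be the spatial part of a finite cubature formula of any
degree $m\ge2$. For a dense set of unit vectors $\theta\in\R^d$,
\begin{equation}\label{eq:lower}
 \limsup_{n\to\infty}\sqrt n\,\sup_f\Bigl|
 Ef\bigl(\max_{t\le1}\theta\cdot W^{\D_n}_t\bigr)
 -Ef\bigl(\max_{t\le1}\theta\cdot B_t\bigr)\Bigr|>0,
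\end{equation}
where the supremum is over all $1$-Lipschitz functions $f\colon\R\to\R$.
\end{theorem}

\begin{remark}
Rebates paid at the exit time reduce to Corollary~\ref{cor:barrier}. If
$\mathcal L$ is the generator of $X$ and $f\in C_b^\infty$, Dynkin's formula
writes $Ef(\tau\wedge1,X_{\tau\wedge1})-f(0,x_0)$ as the integral over
$t\in[0,1]$ of the knock-out prices
$E[(\partial_t+\mathcal L)f(t,X_t);\,\tau>t]$.
\end{remark}

\begin{remark}
We count segments, that is, autonomous ordinary differential equations to be
solved. We do not analyze the cost of sampling $W^J$, which involves iterated
Brownian integrals. That task depends neither on the model nor on the contract,
so samples can be prepared once and reused. Theorem~\ref{thm:finite} concerns a
fixed formula on uniform meshes, and it leaves the case $d=1$ open.
\end{remark}

\section{Estimates for a single cubature step}\label{sec:step}

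We first bound the size of the skeleton. The following lemma says that the
square root term in~\eqref{eq:hidden} is too small to change the order of a
persistence probability.

\begin{lemma}\label{lem:persist}
Let $\beta$ be a scalar Brownian motion, $\ell=2^{-j}$ and $R=j+1$, with
$j\ge1$. For $0\le r\le1$,
\[
 P\bigl(\beta_u\le6R\sqrt\ell+2\sqrt u/R\ \text{ for all }u\le r\bigr)
 \le CR\,(1+r/\ell)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The function $b(u)=2(\sqrt{u+\ell}-\sqrt\ell)/R$ satisfies
$\int_0^1\dot b^2=R^{-2}\log(1+1/\ell)\le1/R$. On the event in question,
$\beta-b\le8R\sqrt\ell$ on $[0,r]$. By the reflection principle,
$P(\max_{[0,r]}\beta\le8R\sqrt\ell)\le x$, where $x=12R(1+r/\ell)^{-1/2}$. The
Cameron--Martin formula and H\"older's inequality with exponent $R$ bound our
probability by
\[
 \exp\Bigl(\frac{R-1}2\int_0^1\dot b^2\Bigr)x^{1-1/R}\le e^{1/2}x^{1-1/R}.
\]
Since $x\ge\sqrt\ell$, we have $x^{-1/R}\le\sqrt2$.
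\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Fix $j\ge1$ and keep the notation of the lemma. Let $\Omega_j$ be the event that
$\rho_I\le R\sqrt\ell$ for all dyadic $I$ of length $\ell$, and that
$\abs{B_u-B_v}\le R\abs{u-v}^{1/2}$ for all $u,v\in\ell\Z\cap[0,1]$. Then
$P(\Omega_j^c)\le C4^je^{-cR^2}$. As $\#\A_{j+1}\le2^{j+1}$, the complement of
$\Omega_j$ contributes a bounded amount to each moment. We work on $\Omega_j$.

Let $[s,s+\ell]\in\A_j$ not be hidden, and let $\theta$ be a direction for
which~\eqref{eq:hidden} fails for all $u\in T_j$. The function
\[
 f(u)=\theta\cdot(B_u-B_s)-\abs{u-s}^{1/2}/R
\]
is at most $2R\sqrt\ell$ on $T_j$. We claim that $f\le4R\sqrt\ell$ on all of
$[0,1]$. Let $u\in I'=[s',t']\in\cP_j$. If $I'\in\A_j$, then
$f(u)\le f(s')+\rho_{I'}+\sqrt\ell/R\le4R\sqrt\ell$. Otherwise $I'$ is hidden and
of an earlier generation. Then~\eqref{eq:hidden} gives $u'\in T_j$ with
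\[
 f(u')-f(u)\ge\rho_{I'}+\frac{\abs{u'-s'}^{1/2}-\abs{u'-u}^{1/2}}R
 \ge\rho_{I'}-\abs{I'}^{1/2}\ge0,
\]
and the claim follows.

Let $\Theta$ be an $R^{-2}$-net of the unit sphere with $\#\Theta\le CR^{2d-2}$.
On $\Omega_j$ we have $\abs{B_u-B_s}\le R\abs{u-s}^{1/2}+2R\sqrt\ell$ for all $u$.
Hence some $\theta'\in\Theta$ satisfies
\begin{equation}\label{eq:exposed}
 \theta'\cdot(B_u-B_s)\le6R\sqrt\ell+2\abs{u-s}^{1/2}/R
 \qquad\text{for all }u\in[0,1].
\end{equation}

Fix grid points $s_1<\dots<s_q$, which cut $[0,1]$ into gaps of lengths
$n_0\ell,\dots,n_q\ell$, and fix $\theta_1,\dots,\theta_q\in\Theta$. Assign to
$s_i$ the adjacent half of each neighboring inner gap, and assign the outer gaps
to $s_1$ and $s_q$. Restrict condition~\eqref{eq:exposed} for $(s_i,\theta_i)$ to
the two intervals assigned to $s_i$. This gives $2q$ independent events. By
Lemma~\ref{lem:persist}, they all occur with probability at most
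\[
 (CR)^{2q}(1+n_0)^{-1/2}(1+n_q)^{-1/2}\prod_{i=1}^{q-1}(1+n_i)^{-1}.
\]
For given inner gaps, $n_0+n_q$ is fixed, and the sum of
$(1+n_0)^{-1/2}(1+n_q)^{-1/2}$ over $n_0$ is bounded. Summation over each inner
gap costs a factor $CR$, and summation over the directions costs $(\#\Theta)^q$.
So the expected number of $q$-element sets of non-hidden intervals in $\A_j$,
counted on $\Omega_j$, is at most $(CR^{2d+1})^q$. This proves the moment bound.

The Gaussian tails give
\begin{equation}\label{eq:rho}
 \bigl\lVert\max_{\abs I=2^{-j}}\rho_I\bigr\rVert_p\le C(j+1)2^{-j/2},
\end{equation}
so $\Lambda$ has all moments, by H\"older's inequality. The $1$-variation of
$W^{J+1}-W^J$ is at most the sum of $\rho_I+\rho_I^2$ over $\A_J\cup\A_{J+1}$,
which proves convergence. By Chen's identity,
$S_m(W^J)_{0,1}=S_m(\bar B)_{0,1}$ for finite $J$. The same holds for
$J=\infty$, because the signature is continuous in $1$-variation.
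\end{proof}

We next compare the two solutions over a step of length $h\le1$, rescaled to
$[0,1]$. Let $Z$ solve
\[
 dZ_u=hV_0(Z_u)\,du+\sqrt h\,V(Z_u)\circ dB_u,\qquad Z_0=x,
\]
and let $Y$ solve the same equation with $W^J$ in place of $\bar B$.

\begin{proposition}\label{prop:step}
We have $\norm{Z_1-Y_1}_p\le Ch^{(m+1)/2}$. Moreover, there is a random variable
$\zeta$ with $\norm\zeta_p\le C(h^{(m+1)/2}+\sqrt h\,2^{-J/3})$ such that
\[
 \bigl|\max_{[0,1]}\varphi(Z)-\max_{[0,1]}\varphi(Y)\bigr|\le\zeta
 \qquad\text{for all }\varphi\in\cC\text{ with }\abs{V\varphi(x)}\ge\kappa.
\]
The constants do not depend on $x$, $h$ or $J$.
\end{proposition}

\begin{proof}
Put $J_0=\lceil\frac32m\log_2(1/h)\rceil$ and $J_1=\min(J,J_0)$. The pathwise
bounds below depend on $J$ only through $J_1$. The solution $Y$ converges
uniformly as $J\to\infty$, so we may assume that $J$ is finite.

\emph{Step 1: a good event.} Apply Kolmogorov's criterion for rough
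paths~\cite[Theorem 3.1]{FH} to the It\^o lift of $(B,h^{-1/2}Z,h^{-1/2}V(Z))$.
It gives a random variable $H\ge1$, with all moments bounded uniformly in $x$
and $h$, such that for all $u,v\in[0,1]$,
\begin{gather*}
 \abs{Z_v-Z_u}\le\sqrt h\,H\abs{v-u}^{1/3},\\
 \abs{Z_v-Z_u-\sqrt h\,V(Z_u)(B_v-B_u)}\le hH\abs{v-u}^{2/3}.
\end{gather*}
(The case $v<u$ follows from the case $u<v$ after enlarging $H$.) We always have
\begin{equation}\label{eq:crude}
 \sup\abs{Z-x}+\sup\abs{Y-x}\le C\sqrt h\,(H+\Lambda).
\end{equation}
The event $H+\Lambda>h^{-1/8}$ has probability $O(h^q)$ for every $q$.
By~\eqref{eq:crude} we may therefore assume that $h$ is small and that
$H+\Lambda\le h^{-1/8}$. Then the flow of the ordinary differential equation
along any part of $W^J$ has Lipschitz constant at most
$\exp(C\sqrt h\Lambda)\le C$. By Taylor's formula, every $\varphi\in\cC$ satisfies
\begin{equation}\label{eq:taylor}
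 \abs{\varphi(Z_v)-\varphi(Z_u)-\sqrt h\,V\varphi(Z_u)\cdot(B_v-B_u)}
 \le2h^{3/4}\abs{v-u}^{1/2}.
\end{equation}

\emph{Step 2: the error on the skeleton.} For a dyadic interval $I=[s,t]$, let
$\Phi_I$ be the flow along $\gamma_I$, and put $e_I=\abs{Z_t-\Phi_I(Z_s)}$. The
stochastic Taylor expansion of $Z_t$ around $Z_s$ (see~\cite[Chapter 5]{KP})
agrees with the Taylor expansion of $\Phi_I(Z_s)$ up to weight $m$, because the
signatures agree. The first remainder is $O((h\abs I)^{(m+1)/2})$ in $L^p$. The
second is at most $C(\sqrt h\rho_I)^{m+1}(1+\rho_I)$. Let $e$ be the sum of $e_I$
over \emph{all} dyadic intervals. Since $m\ge2$,
\[
 \norm e_p\le C\sum_{j\ge0}2^j(h2^{-j})^{(m+1)/2}\le Ch^{(m+1)/2}.
\]
This bound is unaffected by the fact that the skeleton anticipates $B$.
Telescoping over $\cP_J$ with the Lipschitz flow gives
\begin{equation}\label{eq:nodes}
 \max_{u\in T_J}\abs{Z_u-Y_u}\le Ce.
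\end{equation}
The case $u=1$ proves the first assertion.

\emph{Step 3: hidden intervals.} Fix $\varphi\in\cC$ with
$\abs{V\varphi(x)}\ge\kappa$, and let $M=\max_{u\in T_J}\varphi(Z_u)$. Both maxima
in the statement are at least $M-Ce$. Let $I=[s,t]$ be a hidden interval of
generation $j<J_1$, and put $a=V\varphi(Z_s)$. Then $\abs a\ge\kappa/2$, as $h$ is
small. Choose $u\in T_j$ by~\eqref{eq:hidden} with $\theta=a/\abs a$.
By~\eqref{eq:taylor},
\[
 M-\varphi(Z_s)\ge2\sqrt h\abs a\rho_I
 +\Bigl(\frac{\sqrt h\abs a}{j+1}-2h^{3/4}\Bigr)\abs{u-s}^{1/2}
 \ge2\sqrt h\abs a\rho_I,
\]
because $j+1\le J_0=O(\log(1/h))$. On the other hand,~\eqref{eq:taylor} and
$\abs I^{1/2}\le\rho_I$ give, for $v\in I$,
\[
 \varphi(Z_v)-\varphi(Z_s)\le(\sqrt h\abs a+2h^{3/4})\rho_I\le2\sqrt h\abs a\rho_I.
\]
Let $\tilde Y$ be the solution along $\gamma_I$ started at $Z_s$. It stays within
$C\sqrt h\rho_I$ of $Z_s$. Since $\rho_I\le\Lambda\le h^{-1/8}$, the chain rule gives
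\[
 \varphi(\tilde Y_v)-\varphi(Z_s)\le\sqrt h\abs a\rho_I+Ch\rho_I^2
 \le2\sqrt h\abs a\rho_I.
\]
Also $\abs{Y_v-\tilde Y_v}\le Ce$ by~\eqref{eq:nodes}. Hence $\varphi(Z)\le M$ and
$\varphi(Y)\le M+Ce$ on $I$.

\emph{Step 4: short intervals.} Every other interval of $\cP_J$ has length at
most $2^{-J_1}$. Let $\rho^*$ be the supremum of $\rho_I$ over all dyadic
intervals with $\abs I\le2^{-J_1}$. By~\eqref{eq:rho},
$\norm{\rho^*}_p\le C2^{-J_1/3}$. On these intervals of $\cP_J$, both
$\varphi(Z)$ and $\varphi(Y)$ are at most
\[
 M+Ce+C\sqrt h\,(H2^{-J_1/3}+\rho^*).
\]
As $2^{-J_0/3}\le h^{m/2}$, the second assertion follows.
\end{proof}

\section{Random walks with finitely many types of steps}\label{sec:walks}

This section prepares the proof of Theorem~\ref{thm:finite}. Let $d\ge2$, and let
$W$ take the values $\omega_i\colon[0,1]\to\R^d$, finitely many, with
probabilities $p_i>0$. We call $i$ the \emph{type} of a step. Put
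$\xi_i=\omega_i(1)$ and $A=\max_i\sup\abs{\omega_i}$. The endpoint $\xi=W_1$ has
mean zero and identity covariance. Let $\mathsf W$ be the concatenation of
independent unscaled copies of $W$. For a unit vector $\theta$ put
\[
 S_k=\theta\cdot\mathsf W_k,\qquad M_k=\max_{0\le t\le k}\theta\cdot\mathsf W_t.
\]
For $\lambda>0$ let $s=e^{-\lambda^2/2}$, and let $T$ be an independent geometric
time with $P(T\ge k)=s^k$. We study
\[
 \Gamma(\lambda,\theta)=E[M_T].
\]
We shall see that $\Gamma$ has a corner as a function of $\theta$, uniformly in
$\lambda$, while the term of order $\lambda$ in its expansion is too regular to
account for this corner.

Take a finite word $w$ of types which contains every type and has total
displacement $v\ne0$. Let $\theta_0$ be a unit vector orthogonal to $v$, and put
$\theta_\delta=\theta_0\cos\delta+(v/\abs v)\sin\delta$.

\begin{lemma}\label{lem:corner}
There is $a>0$ such that, for all small $\lambda,\delta>0$,
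\[
 \Gamma(\lambda,\theta_\delta)+\Gamma(\lambda,\theta_{-\delta})
 -2\cos\delta\;\Gamma(\lambda,\theta_0)\ge a\sin\delta.
\]
\end{lemma}

\begin{proof}
The corresponding combination of the maxima $M_n$ is always non-negative. It is
at least $\abs v\sin\delta$ if the maximum in direction $\theta_0$ is attained at
two points which differ by $v$. It suffices to show that this has probability
bounded below for large $n$.

Measure heights in direction $\theta_0$. The word $w$ starts and ends at the same
height, and it contains both a rising and a falling step. Let $w^\uparrow$ be $w$
with one falling step deleted, and let $w^\downarrow$ be $w$ with one rising step
deleted. Seen from its end, $w^\uparrow$ reaches no higher than $w$. Seen from
its start, $w^\downarrow$ reaches no higher than $w$. So the maximum along the word
\[
 (w^\uparrow)^q\,w\,w\,(w^\downarrow)^q
\]
is attained in both copies of $w$. Choose $q$ so large that both ends of this
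word lie more than $A$ below the maximum, and let $l$ be its length.

For $0\le k\le n-l$, consider the event that steps $k+1,\dots,k+l$ spell this
word, that $S_j\le S_k$ for $j\le k$, and that $S_j\le S_{k+l}$ for
$k+l\le j\le n$. A centered walk of finite variance stays on a given side of its
starting point for $n$ steps with probability at least $c/\sqrt n$,
see~\cite[Section XII.7]{Fel}. Hence each of these events has probability at
least $c/n$. On the $k$-th event the required tie occurs, and all maximizing
times lie in $[k,k+l]$. Thus at most $l+1$ of the events occur together, and for
$n\ge2l$ their union has probability at least $c$.
\end{proof}

For the rest of this section we assume that $\theta_0\cdot\xi$ is
\emph{non-arithmetic}, that is, not supported by $b\Z$ for any $b>0$. Unless
stated otherwise, limits are taken jointly as $(\lambda,\theta)\to(0,\theta_0)$.

Let $\mu=\mu(\lambda,\theta)>0$ solve $sE[e^{\mu\theta\cdot\xi}]=1$. By the implicit
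function theorem, $\mu=\lambda+O(\lambda^2)$ extends analytically across
$\lambda=0$. Let $\tilde E$ refer to the tilted probabilities
$p_ise^{\mu\theta\cdot\xi_i}$, under which $S$ has positive drift. For $y\ge0$ let
$\tau_y=\min\{k:M_k>y\}$ and $R_y=S_{\tau_y}-y$, so that $\abs{R_y}\le2A$. Then
\begin{equation}\label{eq:psi}
 \psi(y):=P(M_T>y)=E[s^{\tau_y}]=\tilde E[e^{-\mu S_{\tau_y}}]
 =e^{-\mu y}(1-\mu u(y)),
\end{equation}
where $u(y)=\tilde E[(1-e^{-\mu R_y})/\mu]$ is uniformly bounded. Put
$U(z)=z\int_0^\infty e^{-zy}u(y)\,dy$.

\begin{lemma}\label{lem:overshoot}
\textup{(i)} The functions $U$ extend holomorphically to a fixed disc around $0$,
on which they converge uniformly.

\textup{(ii)} The quantity $u(y)$ converges as
$(\lambda,\theta,y)\to(0,\theta_0,\infty)$.
\end{lemma}

\begin{proof}
Let $u_0(y)=E[R_y]$, computed for $\theta=\theta_0$ without tilt. Exclude the
countably many $y$ which are possible values of some $M_k$ for $\theta_0$. For the
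remaining $y$, whether a given finite word realizes $\tau_y$ does not change when
$\theta$ varies near $\theta_0$. Since $\tau_y$ is almost surely finite,
$u(y)\to u_0(y)$.

(i) Fix a type $*$ with $\theta_0\cdot\xi_*>0$. Call step $k$ a record if
$M_k>M_{k-1}$, and a regeneration if it is a record of type $*$. At a
regeneration $M_k-S_k$ is deterministic. So the levels $L_1<L_2<\cdots$ of $M$ at
regenerations form a delayed renewal process, for which $(R_y)_{y\ge0}$ is
regenerative.

Let $\Delta=L_2-L_1$. Every record raises $M$ by at most $A$, and leaves
$M-S\le2A$. A run of boundedly many steps of type $*$ then produces another
record. Hence, initially and after each record, the next record is a
regeneration with probability at least $c$. It follows that $L_1$ and $\Delta$
have exponential tails, uniformly near $(0,\theta_0)$. Also $\tilde E\Delta\ge c$,
since a step of type $*$ right after a regeneration gives
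$\Delta=\theta\cdot\xi_*$. Summing over cycles, we obtain
\[
 U(z)=za_1(z)+\tilde E[e^{-zL_1}]\,a_2(z)\,\frac z{1-\tilde E[e^{-z\Delta}]}.
\]
Here $a_1$ and $a_2$ are the expected Laplace transforms of
$(1-e^{-\mu R_y})/\mu$ over the delay and over one cycle. All factors are
holomorphic and uniformly bounded on a fixed small disc. For real $z>0$, $U(z)$
converges by dominated convergence. Vitali's theorem gives (i) on a smaller disc.

(ii) For $\theta=\theta_0$ the variable $\Delta$ is non-arithmetic. Indeed,
$\theta_0\cdot\xi_*$ is one of its values. For every type $i$ and large $q$, the
number $\theta_0\cdot(\xi_i+q\xi_*)$ is a sum of its values, because the word
$i*\dots*$ leads from a regeneration to a regeneration. The function
$y\mapsto E[R_{L_1+y};\,y<\Delta]$ decays exponentially and is continuous off a
countable set, so it is directly Riemann integrable. By the key renewal
theorem~\cite[Section XI.1]{Fel}, $u_0(y)$ has a limit $u_\infty$ as $y\to\infty$.

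Given $\eps>0$, choose $y_0>1$ with $\abs{u_0-u_\infty}\le\eps$ on
$[y_0-1,\infty)$. Since $\psi$ is non-increasing,~\eqref{eq:psi} gives
$u(y')\ge u(y)-2(y'-y)$ for $0\le y'-y\le1$ and small $\lambda$. Convergence on a
fine finite grid therefore implies $\abs{u-u_\infty}\le2\eps$ on $[y_0,y_0+A]$, for
$(\lambda,\theta)$ close to $(0,\theta_0)$. For $y>y_0+A$, stop the walk when
$y-S_k$ first enters $[y_0,y_0+A]$. The level $y$ has not yet been exceeded, so
$u(y)$ is an average of values of $u$ on that interval. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:expansion}
The derivative $\partial_\lambda\bigl(\Gamma(\lambda,\theta)-1/\lambda\bigr)$ has a
finite limit as $(\lambda,\theta)\to(0,\theta_0)$.
\end{proposition}

\begin{proof}
We mark with a hat the objects belonging to the reversed paths
$\hat\omega_i(t)=\omega_i(1-t)-\xi_i$. Lemma~\ref{lem:overshoot} applies to them as
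well. By time reversal, $M_T-S_T$ has the law of $\hat M_T$. Since $E[S_T]=0$,
\begin{equation}\label{eq:Gamma}
 \Gamma=\int_0^\infty\psi=\frac1\mu-U(\mu)
 \qquad\text{and}\qquad
 \Gamma=\int_0^\infty\hat\psi=\frac1{\hat\mu}-\hat U(\hat\mu).
\end{equation}
Let $T'$ be an independent copy of $T$. Differentiating
$\Gamma=(1-s)\sum_ks^kE[M_k]$ gives
$(1-s)s\,\partial_s\Gamma=E[M_{T+T'}-M_T]$. Moreover
$M_{T+T'}-M_T=(M'-(M_T-S_T))^+$, where $M'$ is an independent copy of $M_T$.
Therefore
\begin{equation}\label{eq:flux}
 -\frac{1-s}\lambda\,\partial_\lambda\Gamma=\int_0^\infty\psi(1-\hat\psi)
 =\Gamma-\int_0^\infty\psi\hat\psi.
\end{equation}
Put $\nu=\mu+\hat\mu$ and $Q=\nu\int_0^\infty e^{-\nu y}u(y)\hat u(y)\,dy$.
By~\eqref{eq:Gamma} and~\eqref{eq:psi},
\begin{gather*}
 \nu\Gamma=2-\mu U(\mu)-\hat\mu\hat U(\hat\mu),\\
 \nu\int_0^\infty\psi\hat\psi=1-\mu U(\nu)-\hat\mu\hat U(\nu)+\mu\hat\mu Q.
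\end{gather*}
Inserting this in~\eqref{eq:flux}, we find
\[
 -\partial_\lambda\Gamma=\frac\lambda{(1-s)\nu}\left(1+\mu\hat\mu\left[
 \frac{U(\nu)-U(\mu)}{\nu-\mu}+\frac{\hat U(\nu)-\hat U(\hat\mu)}{\nu-\hat\mu}-Q
 \right]\right).
\]
The two difference quotients converge by Lemma~\ref{lem:overshoot}(i), and $Q$
converges by Lemma~\ref{lem:overshoot}(ii). Finally
$\hat\mu(\lambda)=-\mu(-\lambda)$, so $\nu=2\lambda+O(\lambda^3)$ is odd in
$\lambda$. The prefactor is thus $\lambda^{-2}+b(\theta)+O(\lambda^2)$ with $b$
continuous. As $\mu\hat\mu/\lambda^2\to1$, the assertion follows.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\ge6$. For $0\le k\le n$, let $Z^k$ solve~\eqref{eq:sde} on
$[t_k,1]$ with initial value $X^\D_{t_k}$, so that $Z^0=X$. Apply
Proposition~\ref{prop:step} to the $k$-th step, conditionally on the past and with
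$\kappa/2$ in place of $\kappa$. Call the resulting random variable $\zeta_k$.
Solutions of~\eqref{eq:sde} are Lipschitz in $L^p$ with respect to their initial
value, so
\[
 \Bigl\lVert\sup_{t\ge t_k}\abs{Z^k_t-Z^{k-1}_t}\Bigr\rVert_p
 \le C\norm{X^\D_{t_k}-Z^{k-1}_{t_k}}_p\le Ch_k^{(m+1)/2}.
\]
Summing over $k$ shows that $\cE_0=\max_k\sup_{t\ge t_k}\abs{X_t-Z^k_t}$ satisfies
$\norm{\cE_0}_p\le C\abs\D^{(m-1)/2}$. Note that
$\abs{X_{t_k}-X^\D_{t_k}}\le\cE_0$.

Let $\cE_1$ be the largest oscillation of $X$ or $X^\D$ over a step of the mesh.
We bound maxima over $k$ by sums of $p$-th powers, and use~\eqref{eq:crude} for
the oscillations. This gives
\begin{equation}\label{eq:osc}
 \norm{\cE_1}_p\le C\abs\D^{1/3},\qquad
 \norm{\max_k\zeta_k}_p\le C\bigl(\abs\D^{m/2}+2^{-J/3}\bigr).
\end{equation}

Now let $\varphi\in\cC$ with $\abs{V\varphi(X_{t_{k-1}})}\ge\kappa$. If
$\cE_0\le c\kappa$, then $\abs{V\varphi(X^\D_{t_{k-1}})}\ge\kappa/2$. Comparing both
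paths with $Z^{k-1}$ bounds the left side of~\eqref{eq:main} by $\cE_0+\zeta_k$.
If $\cE_0>c\kappa$, the left side is at most
$\cE_0+2\cE_1\le C\cE_0(1+\cE_1)$. So the theorem holds with
$\cE=C\cE_0(1+\cE_1)+\max_k\zeta_k$.
\end{proof}

For barrier options we need to know that the true path rarely grazes the barrier.

\begin{lemma}\label{lem:graze}
Under Assumption~\ref{ass:barrier}, for every $\eta>0$ and all $t\le1$,
$\eps\le1$,
\[
 P\Bigl(\bigl|\max_{u\le t}g(X_u)\bigr|\le\eps\Bigr)\le C\eps^{1-\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ and $\eps$ are small. We first bound
$q(\eps)=\sup_{t\le1}P(\abs{g(X_t)}\le\eps)$. For $t<\eps$ the probability is
$O(\eps)$, since $g(x_0)\le-\kappa$. For $t\ge\eps$, put $x=X_{t-\eps}$ and
$b=B_t-B_{t-\eps}$. Outside an event of probability $O(\eps)$,
\[
 \abs{X_t-x}\le\eps^{1/2-\eta},\qquad\abs{X_t-x-V(x)b}\le\eps^{1-2\eta}.
\]
Suppose that also $\abs{g(X_t)}\le\eps$. Then $\abs{g(x)}\le2\eps^{1/2-\eta}$, and
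only functions with $\abs{\varphi(x)}\le\kappa$ contribute to the supremum
$g(X_t)$. Hence $\abs{g_x(b)}\le\alpha$, where $\alpha=3\eps^{1-2\eta}$ and
\[
 g_x(b)=\sup\{\varphi(x)+V\varphi(x)\cdot b:\
 \varphi\in\mathcal F,\ \abs{\varphi(x)}\le\kappa\}.
\]
All these affine functions have slope at least $\kappa$. So $b$ lies in the convex
set $\{g_x\le\alpha\}$, within distance $4\alpha/\kappa$ of its complement. The
standard Gaussian measure of the $r$-neighborhood of the boundary of a convex set
in $\R^d$ is at most $Cr$, with $C$ depending only on $d$,
see~\cite[Corollary 3.2]{BR}. Conditioning on $x$, we obtain
\[
 q(\eps)\le C\eps^{1/2-2\eta}\,q(2\eps^{1/2-\eta})+C\eps.
\]
This turns a bound $q(\eps)\le C\eps^\gamma$, with $\gamma\le1$, into one with
exponent $(1+\gamma)/2-3\eta$. We iterate from $\gamma=0$. Since $\eta$ is
arbitrary, $q(\eps)\le C\eps^{1-\eta}$ for every $\eta>0$.

Let $\sigma$ be the first time at which $g(X)=-\eps$, and let
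$\eps^2\le\delta\le1$. The oscillation of $X$ on $[(t-\delta)^+,t]$ exceeds
$\delta^{1/2-\eta}$ with probability $O(\delta)$. Therefore
\begin{equation}\label{eq:late}
 P(t-\delta\le\sigma\le t)\le q(2\delta^{1/2-\eta})+C\delta\le C\delta^{1/2-2\eta}.
\end{equation}
Given $X_\sigma$, choose $\varphi\in\mathcal F$ with $\varphi(X_\sigma)\ge-2\eps$.
While $\abs{\varphi(X)}\le\kappa$, the process $\varphi(X)$ has bounded drift, and
its quadratic variation grows at rate at least $\kappa^2$. In the clock of its
quadratic variation it therefore dominates $-2\eps+\beta_u-Cu$, where $\beta$ is a
Brownian motion. The latter process reaches $-\kappa$ before exceeding $\eps$ with
probability $O(\eps)$. It stays below $\eps$ for a time $\kappa^2\delta$ with
probability $O(\eps/\sqrt\delta)$. By the strong Markov property, the probability
in the lemma is at most
\[
 E\bigl[\min\bigl(1,C\eps/\sqrt{t-\sigma}\bigr);\ \sigma\le t\bigr].
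\]
Decomposing dyadically in $t-\sigma$ and using~\eqref{eq:late} bounds this by
$C\eps^{1-4\eta}$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
Let $M=\max_{u\le t}g(X_u)$ and $M^\D=\max_{u\le t}g(X^\D_u)$, so that
$\{\tau>t\}=\{M<0\}$ and $\{\tau^\D>t\}=\{M^\D<0\}$. By Theorem~\ref{thm:main}
and~\eqref{eq:osc}, we have $\cE+\cE_1\le\kappa/4$ outside an event of probability
$O(\abs\D^q)$, for every $q$. Assume this inequality, and consider
$\varphi\in\mathcal F$ and the $k$-th step.

If $\abs{\varphi(X_{t_{k-1}})}\le\kappa$, then~\eqref{eq:main} applies. Otherwise
the two maxima in~\eqref{eq:main} are both above $\kappa/2$ or both below
$-\kappa/2$. Hence $M$ and $M^\D$, truncated to $[-\kappa/2,\kappa/2]$, differ by at
most $\cE$. They have the same sign unless $\abs M\le\cE$. For $r<r'<(m-1)/2$,
\[
 P(\abs M\le\cE)\le P(\abs M\le\abs\D^{r'})+P(\cE>\abs\D^{r'})\le C\abs\D^{\,r},
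\]
by Lemma~\ref{lem:graze} and Markov's inequality with large $p$. It remains to
note that $\abs{f(X_t)-f(X^\D_t)}\le C\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The origin is interior to the convex hull of the $\xi_i$. So the directions of the
displacements $v$ of words containing every type are dense in the sphere. As
$d\ge2$, the directions $\theta_0$ of Lemma~\ref{lem:corner} are dense too. It
suffices to find, in any neighborhood of such a $\theta_0$, a direction
satisfying~\eqref{eq:lower}.

Suppose first that $\theta_0\cdot\xi$ is supported by $b\Z$. For
$\theta=\theta_0$, all $M_n$ with $n\ge1$ then lie in a fixed finite union $\Sigma$
of translates of $b\Z$. Let $f$ be the distance to $n^{-1/2}\Sigma$. The first
expectation in~\eqref{eq:lower} vanishes, and the second is at least $c/\sqrt n$.
So $\theta_0$ itself satisfies~\eqref{eq:lower}.

Now let $\theta_0\cdot\xi$ be non-arithmetic, and suppose that~\eqref{eq:lower}
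fails for all $\theta$ near $\theta_0$. Taking $f(x)=x$, we get
$E[M_n]-\sqrt{2n/\pi}\to0$ for each such $\theta$. The time $T$ is the integer part
of an exponential time of rate $\lambda^2/2$, so $E\sqrt{2T/\pi}=1/\lambda+o(1)$.
Therefore $\Gamma(\lambda,\theta)-1/\lambda\to0$ as $\lambda\to0$, for each such
$\theta$. We integrate the derivative in Proposition~\ref{prop:expansion} from $0$
to $\lambda$. For some constant $\gamma$, this gives
\[
 \Gamma(\lambda,\theta)=1/\lambda+\gamma\lambda+o(\lambda)
 \qquad\text{as }(\lambda,\theta)\to(0,\theta_0).
\]
Insert this in Lemma~\ref{lem:corner} with $\delta=a\lambda/2$. The left side is
$\delta^2/\lambda+o(\lambda)=a^2\lambda/4+o(\lambda)$, while the right side is
$a^2\lambda/2+o(\lambda)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} S.~Asmussen, P.~Glynn and J.~Pitman, Discretization error in
simulation of one-dimensional reflecting Brownian motion,
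\emph{Ann. Appl. Probab.} 5 (1995).

\bibitem{BF} C.~Bayer and P.~K.~Friz, Cubature on Wiener space: pathwise
convergence, \emph{Appl. Math. Optim.} 67 (2013); arXiv:1304.4623.

\bibitem{BR} R.~N.~Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and
Asymptotic Expansions}, Wiley, 1976.

\bibitem{BGK} M.~Broadie, P.~Glasserman and S.~Kou, A continuity correction for
discrete barrier options, \emph{Math. Finance} 7 (1997).

\bibitem{CHH} J.~M.~Calvin, M.~Hefter and A.~Herzwurm, Adaptive approximation of
the minimum of Brownian motion, \emph{J. Complexity} 39 (2017); arXiv:1601.01276.

\bibitem{Eva} S.~N.~Evans, On the Hausdorff dimension of Brownian cone points,
\emph{Math. Proc. Cambridge Philos. Soc.} 98 (1985).

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy Spaces on Homogeneous
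Groups}, Princeton University Press, 1982.

\bibitem{FH} P.~K.~Friz and M.~Hairer, \emph{A Course on Rough Paths}, Springer,
2014.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir, \emph{Multidimensional Stochastic
Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Gob00} E.~Gobet, Weak approximation of killed diffusion using Euler
schemes, \emph{Stochastic Process. Appl.} 87 (2000).

\bibitem{Gob01} E.~Gobet, Euler schemes and half-space approximation for the
simulation of diffusion in a domain, \emph{ESAIM Probab. Stat.} 5 (2001).

\bibitem{GM} E.~Gobet and S.~Menozzi, Stopped diffusion processes: boundary
corrections and overshoot, \emph{Stochastic Process. Appl.} 120 (2010).

\bibitem{GMU} J.~Gonz\'alez C\'azares, A.~Mijatovi\'c and G.~Uribe Bravo,
Geometrically convergent simulation of the extrema of L\'evy processes,
\emph{Math. Oper. Res.} 47 (2022).

\bibitem{GL} L.~G.~Gyurk\'o and T.~Lyons, Efficient and practical implementations
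of cubature on Wiener space, in \emph{Stochastic Analysis 2010}, Springer, 2011.

\bibitem{HR} H.~Hoel and S.~Ragunathan, Higher-order adaptive methods for exit
times of It\^o diffusions, \emph{IMA J. Numer. Anal.} 44 (2024).

\bibitem{KP} P.~E.~Kloeden and E.~Platen, \emph{Numerical Solution of Stochastic
Differential Equations}, Springer, 1992.

\bibitem{Kus} S.~Kusuoka, Approximation of expectation of diffusion processes
based on Lie algebra and Malliavin calculus, \emph{Adv. Math. Econ.} 6 (2004).

\bibitem{LV} T.~Lyons and N.~Victoir, Cubature on Wiener space,
\emph{Proc. R. Soc. Lond. A} 460 (2004).

\bibitem{NV} S.~Ninomiya and N.~Victoir, Weak approximation of stochastic
differential equations and application to derivative pricing,
\emph{Appl. Math. Finance} 15 (2008).

\bibitem{Sie} D.~Siegmund, Corrected diffusion approximations in certain random
walk problems, \emph{Adv. Appl. Probab.} 11 (1979).

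\end{thebibliography}

\end{document}
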